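# The Szlenk index and unique factorization of projective tensor products of $C(K)$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Szlenk index of $C(K_1)\widehat\otimes_\pi\cdots\widehat\otimes_\pi C(K_n)$ for any number of infinite scattered compact spaces, together with the exact order of growth of its $\varepsilon$-Szlenk indices. We also prove that a projective tensor product of infinite-dimensional separable $C(K)$ spaces determines its factors up to order and isomorphism, provided at most one of the compact spaces is uncountable. The two-factor case answers a question of Causey, Galego and Samuel.

## 1. Introduction

Scalars are real or complex, compact spaces are Hausdorff, $\widehat\otimes$ is the projective tensor product, and $\Delta=\{-1,1\}^{\mathbb N}$. Sums and products of ordinals are the usual non-commutative ones.

For a weak\*-compact set $W\subset X^*$, let $s_\varepsilon(W)$ be the set of points of $W$ all of whose relative weak\*-neighbourhoods have diameter $>\varepsilon$. Iterate this operation, taking intersections at limit ordinals, and write $S_\varepsilon^\gamma=s_\varepsilon^\gamma(B_{X^*})$. Then $Sz(X,\varepsilon)$ is the least $\gamma$ with $S^\gamma_\varepsilon=\varnothing$, or $\infty$ if there is none. The Szlenk index is $Sz(X)=\sup_{\varepsilon>0}Sz(X,\varepsilon)$.

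Let $K^{(\gamma)}$ denote the Cantor–Bendixson derivatives of $K$. If $K$ is infinite, compact and scattered, there is a unique ordinal $\xi=\xi(K)$ such that
$$K^{(\omega^\xi)}\ne\varnothing\quad\text{and}\quad K^{(\omega^\xi M)}=\varnothing\ \text{ for some }M\in\mathbb N .$$
In this case $Sz(C(K))=\omega^{\xi+1}$ (Samuel [10] for countable $K$, Brooker [4] for ordinal intervals, Causey [5] in general).

For infinite countable $K$, the ordinal $\xi(K)$ determines $C(K)$ up to isomorphism (Bessaga–Pełczyński [2]). For uncountable metrizable $K$, the space $C(K)$ is isomorphic to $C(\Delta)$ (Milutin [9]) and has Szlenk index $\infty$.

### Previous results

* Causey, Galego and Samuel [7] proved that
$$Sz(C(K)\widehat\otimes C(L))=\max\{Sz(C(K)),Sz(C(L))\}.$$
They obtained this from a renorming of power type 2, and showed that the exponent 2 is sharp.
* Causey and Dilworth [6] found the sharp asymptotic smoothness of the tensor powers of $c_0$, which gives $Sz(\widehat\otimes^n c_0)=\omega^{\lceil n/2\rceil}$. Their upper estimates concern asymptotic-$c_0$ factors; for $C(K)$ spaces this means $\xi(K)=0$. The last remark of [7] deduces from [6] that, for infinite scattered compacta, the number of factors is an isomorphic invariant.
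* Causey, Galego and Samuel [8] later classified the spaces $C(K)\widehat\otimes C(L)$ for countably infinite $K$ and $L$. They asked [8, Problem 1.1] whether $C([0,\omega^{\omega^\xi}])\widehat\otimes C([0,1])$ determines the countable ordinal $\xi$. This was the missing case in the classification of products of two separable $C(K)$ spaces.

### New results

Let $K_1,\dots,K_n$ be infinite scattered compact spaces. Put
$$X=C(K_1)\widehat\otimes\cdots\widehat\otimes C(K_n),\qquad \xi_j=\xi(K_j),\qquad\theta_j=\xi_j+1,$$
so that $Sz(C(K_j))=\omega^{\theta_j}$. An empty tensor product is the scalar field.

A *list* is a possibly empty sequence $A=(j_1,\dots,j_r)$ of distinct elements of $\{1,\dots,n\}$. Its *sum* is $\theta_A=\theta_{j_1}+\dots+\theta_{j_r}$. An *arrangement* is a triple $(i,A,B)$, consisting of an index and two lists, in which each of $1,\dots,n$ occurs exactly once. For $n\ge 1$ define
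$$\Theta=\max_{(i,A,B)}\bigl(\theta_i+\min\{\theta_A,\theta_B\}\bigr).$$
This is a successor ordinal, and we write $\Theta=\nu+1$. Put $q=1$ if every maximizing arrangement has $\theta_A=\theta_B$, and $q=2$ otherwise.

**Theorem A.** *For $n\geq1$ we have $Sz(X)=\omega^\Theta$. More precisely, there is $C<\infty$ such that for all $0<\varepsilon<1$ and $m\in\mathbb N$,*
$$Sz(X,\varepsilon)>\omega^\nu m\ \text{ if } m<\varepsilon^{-q},\qquad Sz(X,\varepsilon)\le\omega^\nu m\ \text{ if } m\ge C\varepsilon^{-q}.$$

For $n=2$ this recovers the formula of [7]. Here are some further cases.

* For every infinite scattered $K$, $\;Sz(\widehat\otimes^nC(K))=Sz(C(K))^{\lceil n/2\rceil}$. Here $q=1$ for odd $n$ and $q=2$ for even $n$.
* Three factors with Szlenk indices $\sigma_1\ge\sigma_2\ge\sigma_3$ give $\max\{\sigma_1\sigma_3,\sigma_3\sigma_2\}$.
* The exponents $(\theta_j)=(3,2,2,2)$ give $\omega^5$, whereas $(3,3,2,1)$ give $\omega^6$.

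**Theorem B.** *Let $X$ be as above, with $n\ge0$. Let $Y=C(L_1)\widehat\otimes\cdots\widehat\otimes C(L_d)$, where $d\ge1$ and the $L_i$ are infinite scattered compact spaces. Suppose that $Y\widehat\otimes C(\Delta)$ is isomorphic to a quotient of $X\widehat\otimes C(\Delta)$; this holds in particular if $Y$ is isomorphic to a quotient of $X$. Then there are pairwise disjoint nonempty lists $A_1,\dots,A_d$ with*
$$Sz(C(L_i))\le\omega^{\theta_{A_i}}\qquad(1\le i\le d).$$

**Theorem C (unique factorization).** *Let $K_1,\dots,K_n$ and $L_1,\dots,L_d$ be infinite compact metrizable spaces, with at most one of the $K_j$ uncountable. Then*
$$C(K_1)\widehat\otimes\cdots\widehat\otimes C(K_n)\cong C(L_1)\widehat\otimes\cdots\widehat\otimes C(L_d)$$
*if and only if $n=d$ and, after a permutation, $C(K_j)\cong C(L_j)$ for all $j$.*

Theorem C extends the classification in [8] to any number of factors. It also answers [8, Problem 1.1] affirmatively. We do not treat the case in which both sides have two or more uncountable factors.

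We repeatedly use one property of the projective norm: a continuous seminorm that is at most 1 on elementary tensors of vectors from the unit balls is dominated by the norm.

## 2. A multilinear inequality

The next proposition is a weighted form of the multilinear Grothendieck inequality of Blei [3] and Tonge [11]. Its proof uses Blei's idea of absorbing higher-order terms into the best constant.

**Proposition 1.** *There are constants $1=G_1\le G_2\le\cdots$ with the following property. Let $n\ge2$ and let $H_1,\dots,H_n$ be compact. For $t$ in a finite set, let $a_t\ge0$ and let $f^j_t\in C(H_j)$ be locally constant. Suppose that, pointwise,*
$$|f_t^j|\le1,\qquad\sum_ta_t|f^j_t|^2\le1\qquad(1\le j\le n).$$
*Then $\bigl\|\sum_ta_tf_t^1\otimes\cdots\otimes f_t^n\bigr\|\le G_n$.*

*Proof.* The functions factor through finite quotients, so we may assume that the $H_j$ are finite. We may also use complex scalars, since the real projective norm of a real tensor is at most $2^n$ times its complex norm. The tensor product is then a commutative unital Banach algebra of functions on $\prod H_j$.

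Let $\mathcal W$ be the set of all tensors of the form in the statement. It is closed under multiplication, as one sees by taking products of index sets. Its members are pointwise bounded by 1, by the Cauchy–Schwarz inequality. Hence $G=\sup_{w\in\mathcal W}\|w\|$ is finite. We bound $G$ independently of the $H_j$, assuming that $G_1,\dots,G_{n-1}$ have been found.

First let $w\in\mathcal W$ be given by real functions $f_t^j$. Replace each term by the average of the equal terms $a_t(\epsilon_1f_t^1)\otimes\cdots\otimes(\epsilon_nf^n_t)$, over all signs with $\epsilon_1\cdots\epsilon_n=1$. Thus we may assume that $\sum_ta_tf_t^j=0$ for every $j$.

Fix $0<r\le1$ and put $g^j_t=(e^{\mathrm irf_t^j}-1)/(\mathrm ir)$. Then
$$|g^j_t|\le|f_t^j|,\qquad|g_t^j-f_t^j|\le r|f_t^j|^2 .$$
For nonempty $E\subset\{1,\dots,n\}$ let
$$w_E(k_1,\dots,k_n)=\sum_ta_t\prod_{j\in E}g_t^j(k_j),\qquad v=w_{\{1,\dots,n\}}\in\mathcal W.$$
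Changing one factor at a time gives $\|v-w\|\le nrG$.

For proper subsets $E$ we have $\|w_E\|\le G_{|E|}$. For $|E|\ge2$ this is the inductive hypothesis. For $E=\{j\}$ it follows from $w_E=\sum_ta_t(g_t^j-f_t^j)$.

With $a=\sum_t a_t$,
$$\sum_{E\ne\varnothing}(\mathrm ir)^{|E|}w_E=\sum_ta_t\,e^{\mathrm irf^1_t}\otimes\cdots\otimes e^{\mathrm irf_t^n}-a .$$
The exponential of the right side has norm at most $e^ae^{-a}=1$. Consequently
$$\bigl\|\exp((\mathrm ir)^nv)\bigr\|\le D:=\exp\Bigl(\sum_{0<|E|<n}G_{|E|}\Bigr).$$
All positive powers of $v$ belong to $\mathcal W$. Expanding the exponential therefore gives $r^n\|v\|\le1+D+r^{2n}G$. Hence
$$\|w\|\le(1+D)r^{-n}+(n+1)rG .$$

Splitting into real and imaginary parts writes any member of $\mathcal W$ as a combination of $2^n$ real members with unimodular coefficients. So $G\le2^n(1+D)r^{-n}+2^n(n+1)rG$. Taking $r=2^{-n-1}/(n+1)$ bounds $G$ in terms of $n$ alone. ∎

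**Corollary 2.** *Let $a_t\ge0$ have sum 1, let $0<\delta\le1$, and let $f_t^j\in B_{C(H_j)}$ be locally constant. Let $F\subset\{1,\dots,n\}$. For each $j\in F$, suppose that all the $f_t^j$ are constant on the members of a fixed partition of $H_j$ into $N_j$ clopen sets. Put $N=\prod_{j\in F}N_j$.*

*Call $j\notin F$ thin if $\sum_ta_t|f_t^j|\le\delta$, and suppose that some $j\notin F$ is thin. Then*
$$\Bigl\|\sum_ta_tf_t^1\otimes\cdots\otimes f_t^n\Bigr\|\le\begin{cases}G_nN\delta&\text{if every }j\notin F\text{ is thin},\\ G_nN\sqrt\delta&\text{if at most one }j\notin F\text{ is not thin}.\end{cases}$$

*Proof.* Expand the factors in $F$ in the indicator functions of their partitions. This gives $N$ sums. In each of them, absorb the scalar coefficients, which have modulus at most 1, into a thin factor. This reduces the problem to $F=\varnothing$.

If only one factor remains, the result is immediate. Otherwise apply Proposition 1 with weights $a_t/\delta$, after multiplying the non-thin factor, if there is one, by $\sqrt\delta$. ∎

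## 3. Averages along trees

### Frames

Let $K$ be scattered and compact. It is zero-dimensional, so the locally constant functions are dense in $C(K)$. The *rank* $\rho(k)$ of $k\in K$ is the largest $\gamma$ with $k\in K^{(\gamma)}$.

A *retraction* will mean a locally constant map $p:K\to K$ such that $p\circ p=p$, and $\rho(pk)>\rho(k)$ whenever $pk\ne k$. Its range is finite. A function $f$ is *$p$-measurable* if $f\circ p=f$. Write $p\preceq p'$ if $p\circ p'=p$. This relation is transitive, and it implies that $p$-measurable functions are $p'$-measurable. Since $pk=p(p'k)$,
$$p\preceq p'\quad\Longrightarrow\quad\rho(p'k)\le\rho(pk),\ \text{ with equality only if }p'k=pk.\tag{1}$$

Given $p$ and finitely many locally constant functions, there is $p'\succeq p$ making them all measurable. Indeed, partition $K$ into nonempty clopen sets on which $p$ and the functions are constant. By compactness, on each of these sets $\rho$ attains its maximum, and does so at finitely many points. Subdivide into clopen pieces containing exactly one such point each, and map each piece to that point. The same construction shows that retractions exist.

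A *frame* is a tuple $p=(p^1,\dots,p^n)$ of retractions of $K_1,\dots,K_n$. Frames are ordered coordinatewise. Let $|p|$ be the product of the cardinalities of the ranges of the $p^j$. Define a finite-rank operator on $X$ by
$$P_p(f^1\otimes\cdots\otimes f^n)=(f^1\circ p^1)\otimes\cdots\otimes(f^n\circ p^n).$$

### Runs and blocks

Let $\mathcal D(\gamma)$ be the tree of finite strictly decreasing sequences of ordinals $<\gamma$, including $\varnothing$. For a node $s$, let $|s|$ be its length, $s|t$ its initial segment of length $t$, and $s^-$ its immediate predecessor. A *frame tree* is a family of frames $(p_s)_{s\in\mathcal D(\gamma)}$ with $p_{s^-}\preceq p_s$.

Fix a frame tree. A *run from $s$* consists of an extension $s^\frown(\gamma_1,\dots,\gamma_N)\in\mathcal D(\gamma)$, with $N\ge1$, and positive weights $a_1,\dots,a_N$ with sum 1. We abbreviate
$$p_t=p_{s^\frown(\gamma_1,\dots,\gamma_t)}\quad(0\le t\le N),\qquad a(J)=\sum_{t\in J}a_t .$$

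A *$\beta$-cell* is an ordinal interval $[\omega^\beta\sigma,\omega^\beta(\sigma+1))$. If $\beta\le\alpha$, every $\alpha$-cell is a union of $\beta$-cells.

A *$\beta$-block* of the run is a maximal set of indices $t$ whose $\gamma_t$ lie in one $\beta$-cell. The $\beta$-blocks partition $\{1,\dots,N\}$ into intervals, and the $0$-blocks are singletons.

For an interval $J=[b,c]$ put $p_J=p_{b-1}$. Say that $k\in K_j$ is *$\eta$-steady on $J$* if $\rho(p^j_{b-1}k)$ and $\rho(p_c^jk)$ lie in the same $\eta$-cell. The ranks $\rho(p_t^jk)$ are non-increasing in $t$ by (1), which gives the following observation.

> **(∗)** Suppose that the ranks $\rho(p^j_tk)$, $0\le t\le N$, lie in a union of $R$ $\eta$-cells. If the run is cut into consecutive intervals, then $k$ is $\eta$-steady on all but at most $R$ of them.

Finally, if $[b,c]$ is the $\beta$-block containing $t$, put
$$U_\beta^j(t)=\{k\in K_j:p^j_{b-1}k\ne p^j_ck\}.$$
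For an interval $J$ define a function on $K_j$ by
$$w^j_\beta(J)=\frac1{a(J)}\sum_{t\in J}a_t1_{U_\beta^j(t)} .$$

The next lemma is an adaptive version of the repeated averages of [1] and [7].

**Lemma 3.** *Let $\Lambda$ be a finite set of ordinals and let $\delta>0$. Let $s\in\mathcal D(\gamma)$, and let $\Gamma\subset[0,\gamma)$ be a $\lambda$-cell lying below all entries of $s$. There is a run from $s$, with $\gamma_1,\dots,\gamma_N\in\Gamma$, that has the following property.*

*Whenever $\alpha\in\Lambda\cup\{\lambda\}$, $\beta\in\Lambda$, $\beta+\eta=\alpha\le\lambda$, and $J$ is an $\alpha$-block:*

* **(a)** *if $\eta>0$, then $a(I)/a(J)\le\delta|p_J|^{-2}$ for every $\beta$-block $I\subset J$;*
* **(b)** *if $k\in K_j$ is $\eta$-steady on $J$, then $w_\beta^j(J)(k)\le\delta|p_J|^{-2}$;*
* **(c)** *if $\beta+\theta_j\le\alpha$, then $w^j_\beta(J)\le\delta|p_J|^{-2}$ everywhere on $K_j$.*

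*Proof.* Part (c) follows from (b): in that case $\eta\ge\theta_j$, so all ranks in $K_j$ lie in the cell $[0,\omega^\eta)$. Also, (b) is automatic when $\eta=0$, since then $w^j_\beta(J)(k)=0$ by (1).

We prove (a) and (b) by induction on $\lambda$. For $\lambda=0$ take a run of length one.

Let $\lambda>0$. Consider any $\beta\in\Lambda$ with $\beta<\lambda$, and write $\lambda=\beta+\eta$. For each point $z$ in the range of one of the $p_s^j$, write
$$\rho(z)=\omega^\eta\sigma+\tau,\qquad\tau<\omega^\eta .$$
Since $\eta>0$, we have $\tau<\omega^{\eta_0}R$ for some $\eta_0<\eta$ and $R\in\mathbb N$. There are only finitely many $\beta$ and $z$. We can therefore choose $\lambda'<\lambda$ and $R\ge1$ such that, for every such $\beta$, we can write $\lambda'=\beta+\eta'$ with
$$\tau<\omega^{\eta'}R\quad\text{for all the corresponding }\tau.\tag{2}$$

Put $\delta'=\frac12\delta|p_s|^{-2}$ and choose an integer $m\ge R/\delta'$. Take $m$ distinct $\lambda'$-cells inside $\Gamma$, in decreasing order. Apply the inductive hypothesis to them successively, with $\delta'$ in place of $\delta$, starting each run where the preceding one ends. Concatenate these runs and divide all weights by $m$. Call the pieces $J_1,\dots,J_m$.

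If $\alpha\in\Lambda$ and $\alpha<\lambda$, then $\alpha\le\lambda'$. Each $\alpha$-block is then a block of one piece, and (a) and (b) are inherited.

It remains to treat $\alpha=\lambda$ and $\beta<\lambda$. Now $J$ is the whole run and $p_J=p_s$. Each $\beta$-block lies in one piece, so its weight is at most $1/m\le\delta'$. This proves (a).

Suppose that $k$ is $\eta$-steady on $J$, and apply (2) to $z=p_s^jk$. All the ranks $\rho(p_t^jk)$ lie in $[\omega^\eta\sigma,\omega^\eta\sigma+\omega^{\eta'}R)$, which is a union of $R$ $\eta'$-cells. By (∗), $k$ is $\eta'$-steady on all but at most $R$ pieces. Hence
$$w_\beta^j(J)(k)=\frac1m\sum_{l=1}^mw_\beta^j(J_l)(k)\le\frac Rm+\delta'\le\delta|p_s|^{-2}.\qquad∎$$

### Decomposing elementary tensors

Let $\Pi$ be the finite set of all lists, and let $\alpha$ be any ordinal-valued function on $\Pi$. For $j\in\pi\in\Pi$, put $\beta(\pi,j)=\alpha(\pi')$, where $\pi'$ is the part of $\pi$ preceding $j$.

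Fix a run. An *array* is a sequence $x_t=f_t^1\otimes\cdots\otimes f_t^n$, $1\le t\le N$, in which each $f_t^j$ is $p_t^j$-measurable and has norm at most 1. It has *type $\pi$* if, for every $t$:

* **(T1)** for $j\in\pi$, the function $f_t^j$ vanishes outside $U^j_{\beta(\pi,j)}(t)$;
* **(T2)** for $j\notin\pi$, the function $f_t^j$ is $p_J^j$-measurable, where $J$ is the $\alpha(\pi)$-block containing $t$.

**Lemma 4.** *Every array can be written as $x_t=\sum_{\pi\in\Pi}2^{|\pi|}x_t^\pi$, where $(x_t^\pi)_t$ is an array of type $\pi$. Moreover $x_t^\varnothing=P_{p_J}x_t$, where $J$ is the $\alpha(\varnothing)$-block containing $t$.*

*Proof.* Suppose an array satisfies (T1) for $\pi$. Let $J=[b,c]$ be the $\alpha(\pi)$-block containing $t$. For $j\notin\pi$ put $g_t^j=f_t^j\circ p^j_{b-1}$. This function is $p_J^j$-measurable, and hence $p_t^j$-measurable.

If $p^j_{b-1}k=p_c^jk$, then $p^j_tk=p_{b-1}^jk$ by (1), so $f_t^j(k)=g_t^j(k)$. Thus $(f_t^j-g_t^j)/2$ has norm at most 1 and vanishes outside $U^j_{\alpha(\pi)}(t)$.

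Replace $f_t^j$ by $g_t^j$ for one $j\notin\pi$ at a time. Telescoping gives
$$x_t=x_t^\pi+2\sum_{j\notin\pi}x_t^{(j)},$$
where $(x_t^\pi)$ has type $\pi$ and $(x_t^{(j)})$ is an array satisfying (T1) for $\pi^\frown j$. Start with $\pi=\varnothing$, for which (T1) is vacuous, and iterate. ∎

## 4. The upper bound in Theorem A

### The levels

Put $\alpha(\varnothing)=0$. For a nonempty list $\pi=(i,j_1,\dots,j_r)$, distribute $j_1,\dots,j_r$, in this order, between two initially empty lists $A$ and $B$. At each step append the index to the list with the smaller current sum, choosing $A$ in case of a tie. Put
$$\alpha(\pi)=\theta_i+\min\{\theta_A,\theta_B\}.$$
The value $\alpha(\pi)$ does not decrease when $\pi$ is extended. If $\theta_A\ne\theta_B$, call the last entry of the list with the larger sum *exceptional*. We claim that
$$\beta(\pi,j)+\theta_j\le\alpha(\pi)\quad\text{for every non-exceptional }j\in\pi.\tag{3}$$

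For $j=i$ this holds because $\beta(\pi,i)=0$. For $j$ in $A$ or $B$ we have $\beta(\pi,j)=\theta_i+\theta_E$, where $E$ is the part of that list preceding $j$. If $j'$ immediately follows $j$ in that list, then $\beta(\pi,j)+\theta_j=\beta(\pi,j')\le\alpha(\pi)$. If $j$ ends a list of minimal sum, equality holds in (3). This proves the claim.

Appending all indices outside $\pi$ to whichever of $A,B$ has maximal sum produces an arrangement of value $\alpha(\pi)$. Therefore $\alpha(\pi)\le\Theta$. Moreover, if $\alpha(\pi)=\Theta$ and $q=1$, then $\pi$ has no exceptional entry.

### The tree

Fix a frame $p_\varnothing$, and an integer $M$ such that all ranks in $K_j$ are $<\omega^{\xi_j}M$ for each $j$. These do not depend on $\varepsilon$ or $m$. Suppose that $m\ge M+1$ and that there is $T_\varnothing\in S_\varepsilon^{\omega^\nu m}$.

For each nonempty $s\in\mathcal D(\omega^\nu m)$, with last entry $\gamma$, we choose recursively:

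* a functional $T_s\in S_\varepsilon^\gamma$;
* an elementary tensor $v_s$ of locally constant functions of norm at most 1;
* a frame $p_s\succeq p_{s^-}$ making these functions measurable.

With $u_s=v_s-P_{p_{s^-}}v_s$, we require that
$$\operatorname{Re}T_s(u_{s|t})>\varepsilon/3\qquad(1\le t\le|s|).\tag{4}$$

To make the choice, put $T=T_{s^-}\in S_\varepsilon^{\gamma+1}$ and $P=P_{p_{s^-}}$. Since $P$ has finite rank, the conditions
$$\|(T'-T)P\|<\varepsilon/6,\qquad\operatorname{Re}T'(u_{s|t})>\varepsilon/3\quad(1\le t<|s|)$$
define a weak\*-neighbourhood of $T$. It contains $T',T''\in S_\varepsilon^\gamma$ with $\|T'-T''\|>\varepsilon$. Then $\|(T'-T'')(\mathrm{Id}-P)\|>2\varepsilon/3$. So one of the two, which we take as $T_s$, satisfies $\|T_s(\mathrm{Id}-P)\|>\varepsilon/3$. We can now choose $v_s$ satisfying (4), and then $p_s$.

### The estimate

The interval $[0,\omega^\nu m)$ consists of $m$ $\nu$-cells. Starting from $\varnothing$, apply Lemma 3 to them successively in decreasing order, with $\Lambda=\alpha(\Pi)$ and $\delta=m^{-2}$. Concatenate the $m$ runs and divide the weights by $m$.

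Write $v_t,u_t$ for the vectors along the resulting run. Apply Lemma 4 to the array $(v_t)$. Since $\alpha(\varnothing)=0$, the term of type $\varnothing$ is $P_{p_{t-1}}v_t$. Hence
$$u_t=\sum_{\pi\ne\varnothing}2^{|\pi|}x_t^\pi .$$
Fix $\pi\ne\varnothing$. We apply Corollary 2 with $F$ the set of indices outside $\pi$. The first entry of $\pi$ is never exceptional, and it will supply the required thin index.

*Case 1: $\alpha(\pi)\le\nu$.* On an $\alpha(\pi)$-block $J$, use the weights $a_t/a(J)$. By (T1), (3) and Lemma 3(c), every non-exceptional $j\in\pi$ is thin with parameter $m^{-2}|p_J|^{-2}$. By (T2), the number $N$ in Corollary 2 is at most $|p_J|$. Therefore $\|\sum_{t\in J}a_tx^\pi_t\|\le G_na(J)/m$. Summing over the blocks gives
$$\Bigl\|\sum_ta_tx_t^\pi\Bigr\|\le G_n/m .$$

*Case 2: $\alpha(\pi)=\Theta=\nu+1$.* The whole run is a single $\Theta$-block $J$, and $p_J=p_\varnothing$. Let $j\in\pi$ be non-exceptional and put $\beta=\beta(\pi,j)$. By (3), $\nu=\beta+\eta$ with $\eta\ge\xi_j$. So the ranks in $K_j$ lie in $M$ $\eta$-cells.

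By (∗), each $k\in K_j$ is $\eta$-steady on all but at most $M$ of the $m$ pieces. Lemma 3(b) gives
$$w_\beta^j(J)\le M/m+m^{-2}\le(M+1)/m .$$
There is at most one exceptional entry, and there is none if $q=1$. Corollary 2 yields
$$\Bigl\|\sum_ta_tx_t^\pi\Bigr\|\le G_n|p_\varnothing|\Bigl(\frac{M+1}m\Bigr)^{1/q}.$$

Combining the two cases with (4), applied at the last node of the run, we obtain
$$\varepsilon/3<\Bigl\|\sum_ta_tu_t\Bigr\|\le C_0m^{-1/q},$$
where $C_0$ is independent of $m$ and $\varepsilon$. Thus $S_\varepsilon^{\omega^\nu m}=\varnothing$ whenever $m\ge C\varepsilon^{-q}$, with $C=\max\{M+1,(3C_0)^q\}$. This is the upper bound. ∎

## 5. The lower bound in Theorem A

Let $Z$ be a Banach space. A *tree of height $\gamma$ in $Z$* is a family $(z_s)\subset B_Z$ indexed by the nonempty $s\in\mathcal D(\gamma)$. Its *branches* are the sequences $(z_{s|t})_{t=1}^{|s|}$. It is a *Bessel tree* if each branch has biorthogonal functionals $(z_t^*)$ with
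$$\sum_t|z_t^*(z)|^2\le\|z\|^2\qquad(z\in Z).$$
The functionals may depend on the branch. Restriction gives Bessel trees of all smaller heights.

Part (a) of the next lemma uses the Cantor schemes and Rademacher measures of [8].

**Lemma 5.**

* **(a)** *If $K$ is compact and scattered and $K^{(\omega^\xi)}\ne\varnothing$, then $C(K)$ has a Bessel tree of height $\omega^{1+\xi}$.*
* **(b)** *If $Y$ and $Z$ have Bessel trees of heights $\gamma$ and $\gamma'$, then $Y\widehat\otimes Z$ has one of height $\gamma\gamma'$.*

*Proof.* (a) For $\gamma=\omega\sigma+l$ with $l<\omega$, call a clopen set *$\gamma$-large* if it contains at least $2^l$ points of $K^{(\sigma)}$. The space $K$ is $\omega^{1+\xi}$-large.

Let $U$ be $\gamma$-large and let $\gamma'=\omega\sigma'+l'<\gamma$. Then $U$ contains at least $2^{l'+1}$ points of $K^{(\sigma')}$, and in fact infinitely many if $\sigma'<\sigma$. Thus $U$ splits into two $\gamma'$-large clopen sets.

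Start from the partition $\{K\}$. At a node $s$ with last entry $\gamma'$, split every member of the preceding partition in this way. Let $f_s$ be $1$ on one half and $-1$ on the other half of each member.

Along a branch of length $N$, every sign pattern $\epsilon\in\{-1,1\}^N$ is attained at some point $k_\epsilon$. The functionals $\mu_t(f)=2^{-N}\sum_\epsilon\epsilon_tf(k_\epsilon)$ are biorthogonal to the branch. Bessel's inequality gives $\sum_t|\mu_t(f)|^2\le\|f\|^2$.

(b) Each ordinal below $\gamma\gamma'$ is uniquely $\gamma\sigma+\tau$ with $\sigma<\gamma'$ and $\tau<\gamma$. A nonempty node $s\in\mathcal D(\gamma\gamma')$ splits into consecutive groups on which $\sigma$ is constant. Let $s'\in\mathcal D(\gamma')$ be the sequence of distinct values of $\sigma$. Let $s''\in\mathcal D(\gamma)$ be the sequence of values of $\tau$ in the last group. Assign to $s$ the vector $y_{s''}\otimes z_{s'}$.

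A branch has the form $(y_{l,t}\otimes z_l)_{l,t}$, where $(z_l)_l$ and each $(y_{l,t})_t$ are branches of the given trees. The functionals $y^*_{l,t}\otimes z_l^*$ are biorthogonal to it. They satisfy the required inequality on elementary tensors, and hence everywhere. ∎

**Lemma 6.** *Let $K$ be compact and scattered with $K^{(\omega^\xi)}\ne\varnothing$, and let $c>0$. Suppose $Z$ has a tree $(z_s)$ of height $\gamma\geq 1$ each of whose branches has biorthogonal functionals with $c\sum_t|z_t^*(z)|\le\|z\|$ for all $z\in Z$. Then*
$$Sz(C(K)\widehat\otimes Z,\varepsilon)>\omega^\xi\gamma\qquad(0<\varepsilon<c).$$

*Proof.* Let $s=(\gamma_1,\dots,\gamma_N)\in\mathcal D(\gamma)$ be nonempty, and let $U=(U_1,\dots,U_N)$ be nonempty clopen subsets of $K$. Let $W(s,U)$ be the set of $T$ in the dual unit ball such that, for each $t$, the functional $f\mapsto T(f\otimes z_{s|t})$ is a positive measure of mass $c$ concentrated on $U_t$.

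This set is weak\*-compact. It is nonempty, since it contains $c\sum_t\delta_{k_t}\otimes z_t^*$ for any points $k_t\in U_t$. We claim that
$$\tau\le\omega^\xi\ \text{ and }\ U_N\cap K^{(\tau)}\ne\varnothing\quad\Longrightarrow\quad W(s,U)\cap S_\varepsilon^{\omega^\xi\gamma_N+\tau}\ne\varnothing .$$
We use induction on $(\gamma_N,\tau)$ in lexicographic order. The case $(0,0)$ is clear.

Let $\tau>0$. For $\tau'<\tau$ the set $U_N\cap K^{(\tau')}$ is infinite. So there are disjoint clopen sets $V_1,V_2,\ldots\subset U_N$, each meeting $K^{(\tau')}$. Applying the inductive hypothesis with $V_l$ in place of $U_N$ gives $T_l\in W(s,U)\cap S_\varepsilon^{\omega^\xi\gamma_N+\tau'}$.

Testing on $1_{V_l}\otimes z_s$ shows that the $T_l$ are at mutual distance at least $c$. Any weak\*-cluster point therefore lies in $W(s,U)\cap S_\varepsilon^{\omega^\xi\gamma_N+\tau'+1}$. This holds for every $\tau'<\tau$, so compactness proves the claim.

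Let $\tau=0$ and $\gamma_N>0$. For $\gamma'<\gamma_N$, the set $W(s^\frown\gamma',U^\frown K)\subset W(s,U)$ meets $S_\varepsilon^{\omega^\xi(\gamma'+1)}$, by the case $(\gamma',\omega^\xi)$. Again compactness proves the claim.

In particular $S_\varepsilon^{\omega^\xi(\gamma'+1)}\ne\varnothing$ for all $\gamma'<\gamma$. Hence $S_\varepsilon^{\omega^\xi\gamma}\ne\varnothing$. ∎

*Proof of the lower bound.* For a list $A=(j_1,\dots,j_r)$ put
$$X_A=\widehat\bigotimes_{j\in A}C(K_j),\qquad h_A=(1+\xi_{j_1})+\dots+(1+\xi_{j_r}).$$
Then $h_A+1=1+\theta_A$. By Lemma 5, $X_A$ has a Bessel tree of height $\omega^{h_A}$. For $A=\varnothing$ this is the tree of height 1 consisting of the scalar 1.

Choose a maximizing arrangement $(i,A,B)$ with $\theta_A\le\theta_B$, and with $\theta_A<\theta_B$ if $q=2$. Since $\xi_i+h_A+1=\theta_i+\theta_A=\Theta$, we have $\nu=\xi_i+h_A$.

Suppose that $m\in\mathbb N$ satisfies $\omega^{h_A}m\le\omega^{h_B}$. Take a Bessel tree $(z_s)$ of height $\omega^{h_A}m$ in $X_B$, and a Bessel tree $(y_s)$ of height $\omega^{h_A}$ in $X_A$. With $s''$ as in Lemma 5(b), consider the tree $(y_{s''}\otimes z_s)$ of height $\omega^{h_A}m$ in $X_A\widehat\otimes X_B$.

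Along a branch, the first factors form at most $m$ consecutive branches of $(y_s)$. Their functionals $y_t^*$ therefore satisfy $\sum_t|y_t^*(y)|^2\le m\|y\|^2$. The functionals $y_t^*\otimes z_t^*$ are biorthogonal to the branch, and the Cauchy–Schwarz inequality gives
$$\sum_t|(y_t^*\otimes z_t^*)(u)|\le\sqrt m\,\|u\|\qquad(u\in X_A\widehat\otimes X_B).$$
Lemma 6, with $K=K_i$, yields
$$Sz(X,\varepsilon)>\omega^\nu m\qquad(0<\varepsilon<m^{-1/2}).\tag{5}$$

If $q=2$, then $h_A<h_B$. So (5) holds for all $m$, as required.

If $q=1$, we use (5) with $m=1$ and a standard convexity argument. Fix $\varepsilon<1$, $T\in S_\varepsilon^{\omega^\nu}$ and $m\in\mathbb N$. We claim that
$$\tfrac lmT+\tfrac{m-l}mB_{X^*}\subset S_{\varepsilon/m}^{\omega^\nu l}\qquad(0\le l\le m).$$
This is trivial for $l=0$. Suppose it holds for some $l<m$, and let $T'\in\frac{m-l-1}mB_{X^*}$. Then $S_{\varepsilon/m}^{\omega^\nu l}$ contains $\frac lmT+T'+\frac1mB_{X^*}$. Applying $s_{\varepsilon/m}^{\omega^\nu}$ to the latter set gives $\frac lmT+T'+\frac1mS_\varepsilon^{\omega^\nu}$, which contains $\frac{l+1}mT+T'$. This proves the claim. Taking $l=m$ gives $Sz(X,\varepsilon/m)>\omega^\nu m$.

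Together, the two bounds give $Sz(X)=\sup_m\omega^\nu m=\omega^\Theta$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Put $\zeta_i=\xi(L_i)$. Let $Q:X\widehat\otimes C(\Delta)\to Y\widehat\otimes C(\Delta)$ be a bounded surjection, scaled so that the image of the unit ball contains the unit ball. Suppose, for a contradiction, that there are no pairwise disjoint lists $A_1,\dots,A_d$ with $\theta_{A_i}>\zeta_i$ for all $i$.

**Step 1: levels.** Fix an ordinal $\theta_*$ with $\theta_*\ge\theta_j$ for all $j$. Define
$$\lambda_1=0,\qquad\lambda_i'=\lambda_i+1+\zeta_i,\qquad\lambda_{i+1}=\lambda_i'+\theta_*,\qquad\lambda=\lambda_d'.$$
The factor $C(L_i)$ will occupy the levels between $\lambda_i$ and $\lambda_i'$. The gaps of length $\theta_*$ prevent one factor of $X$ from serving two factors of $Y$.

Given a list $\pi$, let $A_1$ be its shortest initial segment with $\theta_{A_1}>\zeta_1$. Let $A_2$ be the shortest initial segment of the remainder with $\theta_{A_2}>\zeta_2$, and continue for as long as possible. By our assumption the process stops before producing $A_d$. Thus
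$$\pi=A_1{}^\frown\cdots{}^\frown A_{i-1}{}^\frown A,\qquad i=i(\pi)\le d,\qquad\theta_A\le\zeta_i .$$
Put $\alpha(\pi)=\lambda_i+1+\theta_A$, so that $\lambda_i<\alpha(\pi)\le\lambda_i'$.

For $j\notin\pi$ we have $\alpha(\pi)+\theta_j\le\alpha(\pi^\frown j)$. Indeed, equality holds if $\theta_A+\theta_j\le\zeta_i$. Otherwise $i<d$ and $\alpha(\pi^\frown j)=\lambda_i'+\theta_*+1$. It follows that
$$\beta(\pi,j)+\theta_j\le\alpha(\pi)\quad\text{for every }j\in\pi.\tag{6}$$

**Step 2: a tree in $Y\widehat\otimes C(\Delta)$.** Let $(g_s^i)$ be a Bessel tree of height $\omega^{1+\zeta_i}$ in $C(L_i)$. For each $i$, every ordinal $\gamma$ has a unique expression
$$\gamma=\omega^{\lambda_i'}\sigma+\omega^{\lambda_i}\kappa_i(\gamma)+\tau,\qquad\kappa_i(\gamma)<\omega^{1+\zeta_i},\quad\tau<\omega^{\lambda_i}.$$
For nonempty $s\in\mathcal D(\omega^\lambda)$, consider the entries of $s$ lying in the same $\lambda_i'$-cell as its last entry. Let $s^{(i)}\in\mathcal D(\omega^{1+\zeta_i})$ be the decreasing sequence of distinct values of $\kappa_i$ on these entries.

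Let $r_t$ be the $t$-th coordinate function on $\Delta$. Put $\phi_t(h)=\int hr_t$, where the integral is taken with respect to the uniform product measure. Define
$$y_s=g^1_{s^{(1)}}\otimes\cdots\otimes g^d_{s^{(d)}}\otimes r_{|s|}.$$

Choose $z_s\in X\widehat\otimes C(\Delta)$ with $\|Qz_s-y_s\|\le1/2$, such that $z_s$ is a finite convex combination of elementary tensors of locally constant functions of norm at most 1. Choose a frame tree $(p_s)$ such that all the $C(K_j)$-factors occurring in $z_s$ are $p^j_s$-measurable.

Fix $0<\delta<1$. Apply Lemma 3 from the node $\varnothing$, with $\Gamma=[0,\omega^\lambda)$ and $\Lambda=\alpha(\Pi)\cup\{\lambda_1,\dots,\lambda_d\}$. Write $y_t,z_t$ for the vectors along the resulting run.

**Step 3: functionals.** On each $\lambda_i'$-block, the $i$-th factors of the $y_t$ run through a branch of $(g^i_s)$, with one term for each $\lambda_i$-block $I$. Let $\mu_I^i$ be the functionals associated with this branch. Put $\mu_t^i=\mu_I^i$ for $t\in I$, and
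$$y_t^*=\mu_t^1\otimes\cdots\otimes\mu_t^d\otimes\phi_t .$$
Then $\|y_t^*\|\le1$ and $y_t^*(y_t)=1$.

Let $J$ be a union of $\lambda_i$-blocks $I$ contained in a single $\lambda_i'$-block. We claim that
$$\sum_{I\subset J}\Bigl(\sum_{t\in I}|y_t^*(y)|^2\Bigr)^{1/2}\le\|y\|\qquad(y\in Y\widehat\otimes C(\Delta)).\tag{7}$$
It suffices to check this for $y=g^1\otimes\cdots\otimes g^d\otimes h$ with all factors of norm at most 1. The left side is then at most
$$\sum_{I\subset J}|\mu_I^i(g^i)|\Bigl(\sum_{t\in I}|\phi_t(h)|^2\Bigr)^{1/2}.$$
This is at most 1, by the Cauchy–Schwarz and Bessel inequalities.

We have $\operatorname{Re}y_t^*(Qz_t)\ge1/2$. So one of the elementary tensors making up $z_t$, say $x_t\otimes h_t$ with $x_t\in X$ and $h_t\in C(\Delta)$, satisfies
$$\operatorname{Re}y_t^*\bigl(Q(x_t\otimes h_t)\bigr)\ge1/2.\tag{8}$$
The sequence $(x_t)$ is an array. By Lemma 4, write $x_t=\sum_\pi2^{|\pi|}x_t^\pi$.

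**Step 4: every type contributes little.** Fix $\pi\in\Pi$, put $i=i(\pi)$, and let $J$ be an $\alpha(\pi)$-block. Since $\lambda_i<\alpha(\pi)\le\lambda_i'$, inequality (7) applies to $J$.

Let $H$ be a disjoint union of copies $\Delta_I$ of $\Delta$, one for each $\lambda_i$-block $I\subset J$. For $t\in I$, let $e_t\in C(H)$ equal $r_t$ on $\Delta_I$ and $0$ elsewhere, and put $\psi_t(f)=\phi_t(f|_{\Delta_I})$. The $\psi_t$ are biorthogonal to the $e_t$, and $\sum_{t\in I}|\psi_t(f)|^2\le\|f\|^2$ for each $I$. By the Cauchy–Schwarz inequality on each $I$ and by (7), the functional
$$T=\sum_{t\in J}Q^*y_t^*\otimes\psi_t$$
on $X\widehat\otimes C(\Delta)\widehat\otimes C(H)$ has norm at most $\|Q\|$. Hence
$$\Bigl|\sum_{t\in J}a_ty_t^*\bigl(Q(x_t^\pi\otimes h_t)\bigr)\Bigr|\le\|Q\|\,\Bigl\|\sum_{t\in J}a_t\,x_t^\pi\otimes h_t\otimes e_t\Bigr\|.\tag{9}$$

Apply Corollary 2 to the last sum, with weights $a_t/a(J)$ and parameter $\delta|p_J|^{-2}$.

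* The factors $C(K_j)$ with $j\notin\pi$ form the set $F$. By (T2), $N\le|p_J|$.
* The factors $C(K_j)$ with $j\in\pi$ are thin, by (T1), (6) and Lemma 3(c).
* The factor $C(H)$ is thin by Lemma 3(a), because $\sum_{t\in J}a_t|e_t|=a(I)$ on $\Delta_I$.

Only the factor $C(\Delta)$ remains, and it is the one permitted non-thin factor. So the right side of (9) is at most $\|Q\|G_{n+2}\sqrt\delta\,a(J)$. Summing over $J$ and $\pi$, and using (8), we get
$$\frac12\le\|Q\|\,G_{n+2}\sqrt\delta\,\sum_{\pi\in\Pi}2^{|\pi|}.$$
This is false for small $\delta$.

Thus there are disjoint lists with $\theta_{A_i}\ge\zeta_i+1$ for all $i$. They are necessarily nonempty, and $Sz(C(L_i))=\omega^{\zeta_i+1}\le\omega^{\theta_{A_i}}$. ∎

## 7. Proof of Theorem C

The "if" direction is clear. Suppose that the two products are isomorphic. By Milutin's theorem we may replace every uncountable compact space by $\Delta$. Let $X$ be the product of those $C(K_j)$ with $K_j$ countable, and let $Y$ be the product of those $C(L_i)$ with $L_i$ countable. Recall that projective tensor products of quotient maps are quotient maps.

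First, at most one $L_i$ is uncountable. Suppose otherwise. Every countable compact space $L$ embeds in $\Delta$, so $C(L)\widehat\otimes C(\Delta)$ is a quotient of the second product. The first product is $X$ or $X\widehat\otimes C(\Delta)$. In either case $C(L)\widehat\otimes C(\Delta)$ is isomorphic to a quotient of $X\widehat\otimes C(\Delta)$. Theorem B then bounds $Sz(C(L))$ by a fixed countable ordinal. This fails for $L=[0,\omega^{\omega^\zeta}]$ with $\zeta<\omega_1$ large enough.

Next, either both products have an uncountable factor or neither does. Indeed, a product without one has an ordinal Szlenk index by Theorem A, whereas a space containing $C(\Delta)$ has Szlenk index $\infty$. In both cases
$$X\widehat\otimes C(\Delta)\cong Y\widehat\otimes C(\Delta).$$

Apply Theorem B in both directions. The lists it provides are disjoint and nonempty, so $X$ and $Y$ have the same number of factors and every list is a singleton. Consequently, when the Szlenk indices of the factors of $X$ and of $Y$ are arranged in decreasing order, each sequence dominates the other term by term. The two sequences are therefore equal. By the theorem of Bessaga and Pełczyński, the corresponding factors are isomorphic. ∎
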